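# The ellipticity principle for weak solutions of self-similar potential flow: regularity, absence of supersonic bubbles, and the sharp barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elling and Liu proved that a $C^3$ self-similar polytropic potential flow with pseudo-Mach number $L\le 1$ throughout a domain has $L<1$ inside. We remove both the smoothness assumption and the interior assumption on $L$, in every dimension $d\ge2$ and for every genuinely nonlinear pressure law. A Lipschitz weak solution with $L\le1$ almost everywhere is smooth and strictly elliptic. For solutions satisfying an entropy condition, with shocks allowed, it suffices to assume $L\le1$ near the boundary. For polytropic laws we also find the optimal Hessian bound on barriers for $c^2-|\nabla\chi|^2$. It gives $c^2-|\nabla\chi|^2\ge\frac{2d-3}{2d-2}\operatorname{dist}(\cdot,\partial\Omega)^2$ for all $\gamma\ge-1$.

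## 1. Introduction

### 1.1 Setting

Let $d\ge2$, let $\Omega\subset\mathbb R^d$ be open, and write $x$ for the similarity variable. The pressure $P(\rho)$ is smooth on $(0,\infty)$ with $c^2=P'>0$. Put
$$\pi'(\rho)=\frac{c^2}{\rho},\qquad \gamma(\rho)=1+\frac{2\rho c'(\rho)}{c(\rho)} .$$
For a polytropic law, $\gamma$ is the usual constant exponent. Self-similar potential flow is the system
$$\operatorname{div}(\rho\nabla\chi)+d\,\rho=0,\qquad \pi(\rho)+\chi+\tfrac12|\nabla\chi|^2=0. \tag{1}$$
A *weak solution* is a locally Lipschitz $\chi$, with $\rho,1/\rho\in L^\infty_{\rm loc}$, satisfying the first equation in distributions and the second almost everywhere. For $C^2$ solutions, (1) becomes
$$\operatorname{tr}\big(G\,(D^2\chi+I)\big)=0,\qquad G=c^2I-\nabla\chi\otimes\nabla\chi. \tag{2}$$
Set
$$L=|\nabla\chi|/c,\qquad w=c^2-|\nabla\chi|^2=c^2(1-L^2).$$
The equation is elliptic (subsonic) where $L<1$ and hyperbolic (supersonic) where $L>1$.

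### 1.2 Previous results

Elling and Liu [EL] treat constant $\gamma>-1$ and solutions $\chi\in C^3(\Omega)$ with $L\le1$ and $c\le\hat c$ **throughout** a bounded domain $\Omega$. They prove that there is $\delta>0$ with the following property. If $|\nabla b|\le\delta/\hat c$ and $|D^2b|\le\delta/\hat c^2$, then either $L^2\le1-\delta$ or $L^2+b$ does not attain its maximum in $\Omega$. This prevents supersonic bubbles from appearing along a continuous family of smooth elliptic solutions. It does not exclude a bubble in a given solution.

Chen and Feldman [CF, Chapter 5] extended the planar barrier statement to maxima at which $L$ is not close to $1$. They also assume $\chi\in C^3$ and $L\le1$ throughout, and their barriers depend on $\hat c$. These are the strongest forms of the principle known to me.

There is an analogue for steady conical flow (see [Lo, §1]), and the Chaplygin gas $\gamma=-1$ was studied by Serre [S]. Chen, Feldman, Gao and Xiang [CFGX] recently analysed the geometry of sonic curves of planar, piecewise $C^2$ solutions of (1). For smooth *steady planar* flow, supersonic regions are constrained by the classical Nikolskii–Taganov monotonicity law (see [B]). Weak solutions with only $L\le1$ a.e. are the kind produced by subsonic-sonic limits; see [HWW] for the steady case.

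### 1.3 New results

Except in one counterexample in Section 7, we assume:

**(H)** Either $\gamma(\rho)>-1$ for all $\rho$, or $\gamma\equiv-1$.

The first alternative is genuine nonlinearity, $(\rho c)'>0$.

**Theorem 1 (weak solutions).** *If $\chi$ is a weak solution with $L\le1$ a.e. in $\Omega$, then $\chi\in C^\infty(\Omega)$ and $L<1$ everywhere in $\Omega$.*

In particular, the barrier theorems of [EL] and [CF] hold for weak solutions.

To remove the interior hypothesis on $L$, expansion shocks must be excluded. Call a weak solution *admissible* if each point has a neighbourhood in which one of the following holds.

* **(E1)** There is a continuous function $\omega$ with $\omega(0)=0$ such that, for a.e. $x$ and all $y$,
$$\chi(y)\le\chi(x)+\nabla\chi(x)\cdot(y-x)+|y-x|\,\omega(|y-x|).$$
* **(E2)** $\Delta\chi\le C$ in distributions, for some constant $C$.

Condition (E1) holds for every $C^1$ function and every finite minimum of $C^1$ functions. It therefore covers all flows with continuous velocity, and compressive shocks between $C^1$ flows. Condition (E2) is the Glowinski–Pironneau entropy condition for transonic potential flow (see [FN]).

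Let $\Sigma$ be the set of points of $\Omega$ all of whose neighbourhoods meet $\{L>1\}$ in positive measure. It is relatively closed. We use the convention $\min\emptyset=+\infty$.

**Theorem 2 (no supersonic bubbles).** *Let $\chi$ be an admissible weak solution. For every open $N\Subset\Omega$,*
$$\min_{\Sigma\cap\overline N}\chi=\min_{\Sigma\cap\partial N}\chi .$$
*In particular, if $L\le1$ a.e. outside a compact subset of $\Omega$, then $\chi\in C^\infty(\Omega)$ and $L<1$ everywhere in $\Omega$.*

Nothing is assumed about the shape or size of $\Omega$, or about the strength of the shocks. For solutions that are smooth up to the boundary, a condition on $\partial\Omega$ alone suffices.

**Theorem 3.** *Let $\Omega$ be bounded and let $\chi\in C^3(\overline\Omega)$ solve (1), with $\rho$ continuous and positive on $\overline\Omega$. If $L\le1$ on $\partial\Omega$, then $L<1$ in $\Omega$.*

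The last result is quantitative. Put
$$\kappa_d=\frac{2d-3}{2d-2}.$$

**Theorem 4 (sharp barrier).** *Assume also that $\gamma(\rho)$ is nonincreasing, as it is for every polytropic law. Let $\chi$ be a weak solution with $L\le1$ a.e. If $b\in C^2(\Omega)$ and $D^2b\le2\kappa_dI$, then $w+b$ has no local minimum in $\Omega$. Consequently $w\ge\kappa_d(R^2-|x-x_0|^2)$ in every ball $B_R(x_0)\subset\Omega$, and*
$$1-L(x)^2\ \ge\ \kappa_d\,\frac{\operatorname{dist}(x,\partial\Omega)^2}{c(x)^2}. \tag{3}$$
*For every $d\ge2$ and every constant $\gamma>-1$, the constant in the condition $D^2b\le2\kappa_dI$ cannot be increased.*

No bound on $c$ or $\nabla b$ is needed, and the constant does not depend on $\gamma$. Letting $R\to\infty$ shows that there is no solution with $L\le1$ on a half-space, whatever its growth. The uniform state, for which $w=c^2-|x|^2$, shows that the best constant in (3) lies in $[\kappa_d,1]$. I do not determine that constant.

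The even reflection of a weak solution across a straight slip wall is a weak solution. Hence Theorems 1 and 4 apply, in the reflected domain, at such walls as well.

Theorem 1 is proved by the doubling of variables of Ishii and Lions [IL], after a change of unknown that turns $L\le1$ into $|\nabla U|\le1$. For Theorem 2, we show that the $1$-Lipschitz envelope of $U$ is a supersolution. We then compare it with $U$ in the hyperbolic region, using the fact that the mass flux is largest at sonic speed.

## 2. Preliminaries

### 2.1 States

Call $(t,u)\in\mathbb R\times\mathbb R^d$ a *state* if $-t-|u|^2/2$ lies in the range of $\pi$. States form an open set, on which $\rho,c,L,w,G$ are smooth functions. Locally, the pairs $(\chi,\nabla\chi)$ of a weak solution lie a.e. in a compact set of states.

Let $\beta=\pi+c^2/2$. Then
$$w=2\big(\beta(\rho)+t\big),\qquad \beta'=\frac{(\gamma+1)c^2}{2\rho}\ge0. \tag{4}$$
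Since $\rho c$ is nondecreasing,
$$\pi(\infty)-\pi(\rho)\ge(\rho c)^2\int_\rho^\infty\sigma^{-3}\,d\sigma=c^2/2,$$
with strict inequality if $\gamma>-1$. Suppose $(t,u)$ is a state with $L<1$, or with $L\le1$ when $\gamma>-1$. It follows that $(t,u')$ is a state whenever $|u'|\le|u|$, and (4) gives $w(t,u')\ge w(t,u)$.

We use two standard facts.

**(R)** *If near a point $(\chi,\nabla\chi)$ lies a.e. in a compact set of states with $L<1$, then $\chi$ is smooth near that point.*

After shrinking the neighbourhood, the compact set can be taken to be an interval times a ball. On it the flux $\rho u$ is smooth, with positive definite $u$-derivative $\rho G/c^2$. Difference quotients, the De Giorgi–Nash theorem and Schauder theory then apply [GT, Chapters 6, 8, 13].

**(M)** *A weak solution has no local minimum.*

This is the strong minimum principle [GT, Theorem 8.19] for $\operatorname{div}(\rho\nabla\chi)=-d\rho<0$.

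These facts settle Theorems 1 and 2 when $\gamma\equiv-1$. In that case $\beta$ is constant, so $w=2(\chi+\beta)$ is continuous and has no local minimum. Thus $w\ge0$ implies $w>0$, and (R) applies. Moreover $\Sigma=\{w\le0\}$ is a sublevel set of $\chi$, so (M) gives Theorem 2.

**From here to the end of Section 5 we assume $\gamma>-1$.**

### 2.2 Normalising the sonic speed

Let $J=-\beta((0,\infty))$, an open interval. By (4) and the local bounds on $\rho$:

* If $\chi(x_0)\ge\sup J$, then $w$ has a positive lower bound near $x_0$. So $x_0\notin\Sigma$ and (R) applies.
* If $\chi(x_0)\le\inf J$, then $w<0$ a.e. near $x_0$. So $x_0\in\Sigma$.

For $t\in J$ let $\rho_*=\beta^{-1}(-t)$ and $a=c(\rho_*)$. A state with $|u|=a$ has $\rho=\rho_*$, and in general $w(t,u)$ has the sign of $a-|u|$.

Introduce a variable $z=z(t)$ with $z'(t)=1/a$, and regard $\rho_*$ and $a$ as functions of $z$. From (4), with $\gamma=\gamma(\rho_*)$,
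$$a'=-\frac{\gamma-1}{\gamma+1}>-1,\qquad(\rho_*a)'=-\rho_* . \tag{5}$$
Where $\chi\in J$, put $U=z(\chi)$. Then $\nabla\chi=a(U)\nabla U$, so $L-1$ has the sign of $|\nabla U|-1$.

We also call $(z,p)$ a state when $(t,ap)$ is one. Write $s=|p|$ and define
$$r(z,s)=\frac{\rho(t,ap)}{\rho_*},\qquad A(z,p)=r\,p,\qquad S(z,p)=\frac{r\,(d-s^2)}{a}.$$
Testing (1) with $\zeta/(\rho_*a)(U)$ and using (5) gives
$$\operatorname{div}A(U,\nabla U)+S(U,\nabla U)=0 \tag{6}$$
in distributions.

We have $r(z,1)=1$ and $s\,\partial_sr=-rL^2$. Hence $D_pA=rM$, where the symmetric matrix $M(z,p)$ has eigenvalue $1$ on $p^\perp$ and eigenvalue $\alpha(z,s)=1-L^2$ along $p$. Since $\partial_s\alpha(z,1)=-(\gamma+1)<0$,
$$\alpha(z,s)/(1-s)\ \text{ is smooth and positive for }0\le s\le1. \tag{7}$$
On $C^2$ functions the left side of (6) equals $r\,\mathcal F(U,\nabla U,D^2U)$, where
$$\mathcal F(z,p,X)=\operatorname{tr}(MX)+F(z,s),\qquad F=\frac{d-s^2}{a}+s^2\,\frac{\partial_zr}{r}.$$
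For a unit vector $e$,
$$A(z,e)=e,\qquad F(z,1)=S(z,e)=\frac{d-1}{a(z)},\qquad\nabla_pS(z,e)=-\frac{d+1}{a(z)}\,e. \tag{8}$$

Finally, for each compact set of states, **including supersonic ones**, there is $c_0>0$ such that
$$1-A(z,p)\cdot e\ge c_0|p-e|^2\qquad\text{for all unit vectors }e. \tag{9}$$
To see this, let $m=sr$. Since $\partial_sm=r\alpha$, the function $m(z,\cdot)$ has a strict, nondegenerate global maximum $1$ at $s=1$. Now compare
$$1-A\cdot e=(1-m)+r\,(s-p\cdot e)\quad\text{with}\quad|p-e|^2=(s-1)^2+2(s-p\cdot e).$$

## 3. Proof of Theorem 1

By Section 2.2, it suffices to work near a point where $\chi\in J$. Take this point to be the origin. Then $U$ solves (6) and is $1$-Lipschitz in a neighbourhood of some ball $\overline{B_R}$.

**Lemma 5.** *If $\varphi\in C^2$ touches $U$ from above at $x_0$, then $|\nabla\varphi(x_0)|\le1$ and $\mathcal F(\varphi,\nabla\varphi,D^2\varphi)(x_0)\ge0$. If $\varphi$ touches from below, the same gradient bound holds and $\mathcal F\le0$.*

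*Proof.* The gradient bound follows from the Lipschitz bound. Define $\tilde A=A$ for $|p|\le1$, and $\tilde A=(1+(|p|-1)^2)\,p/|p|$ for $|p|>1$. Since $m(z,1)=1$ and $\partial_sm(z,1)=0$, the field $\tilde A$ is $C^1$. It is strictly monotone in $p$, being radial with strictly increasing modulus.

Suppose that $\varphi$ touches from above and $\mathcal F<0$ at $x_0$. Adding $|x-x_0|^4$, we may assume the contact is strict. There is $\sigma>0$ such that, on a fixed small ball about $x_0$ and for all small $\varepsilon>0$,
$$\operatorname{div}\tilde A(\varphi-\varepsilon,\nabla\varphi)+S(\varphi-\varepsilon,\nabla\varphi)\le-2\sigma .$$
The function $\eta=(U-\varphi+\varepsilon)_+$ is not identically zero, is compactly supported in this ball, and satisfies $\eta\le\varepsilon$. Test the last inequality and (6) with $\eta$, and subtract. Since $\tilde A$ and $S$ are Lipschitz on the relevant compact sets,
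$$\int_{\{\eta>0\}}\Big[\big(\tilde A(U,\nabla U)-\tilde A(U,\nabla\varphi)\big)\cdot\nabla\eta+\big(2\sigma-C\eta-C|\nabla\eta|\big)\eta\Big]\le0,$$
with $C$ independent of $\varepsilon$.

Take $C\varepsilon<\sigma$. Where $|\nabla\eta|\le\sigma/C$, the integrand is positive. Elsewhere its first term is bounded below by a positive constant independent of $\varepsilon$, by strict monotonicity and compactness, while its second term is $O(\varepsilon)$. So the integrand is positive a.e. for small $\varepsilon$, a contradiction.

For contact from below, use $\eta=(\varphi+\varepsilon-U)_+$ in the same way. ∎

**Lemma 6.** *For all sufficiently small $\varepsilon>0$ and all $x,y\in\overline{B_R}$,*
$$U(x)-U(y)\le\Phi(x,y):=g\,|x-y|,\qquad g=1+\varepsilon(|x|^2+|y|^2-R^2).$$

*Proof.* Suppose that $U(x)-U(y)-\Phi(x,y)$ has a positive maximum at $(x,y)$. Then $x\ne y$. Both points are interior, because $g\ge1$ if either lies on $\partial B_R$. Put
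$$\ell=|x-y|,\qquad e=\frac{x-y}{\ell},\qquad z=U(x),\qquad\bar z=U(y).$$
Then $0<z-\bar z\le\ell$. Below, the constants in $O(\cdot)$ do not depend on $\varepsilon$ or $(x,y)$. Let
$$p=\nabla_x\Phi=ge+2\varepsilon\ell x,\qquad\bar p=-\nabla_y\Phi=ge-2\varepsilon\ell y .$$

The theorem of sums [CIL, Theorem 3.2] gives symmetric matrices $X,Y$ such that $(p,X)$ is a limit of second-order superjets of $U$ at $x$, $(\bar p,Y)$ is a limit of subjets at $y$, and
$$\operatorname{diag}(X,-Y)\le D^2\Phi+\varepsilon\ell I.$$
By Lemma 5 and continuity, $s=|p|$ and $\bar s=|\bar p|$ are at most $1$, and
$$\mathcal F(z,p,X)\ge0\ge\mathcal F(\bar z,\bar p,Y). \tag{10}$$
Let $\perp$ denote projection onto $e^\perp$. Computing $D^2\Phi$ gives, for bounded vectors $v,\bar v$,
$$Xv\cdot v-Y\bar v\cdot\bar v\le\frac g\ell\,|(v-\bar v)^\perp|^2+4\varepsilon\,\big(e\cdot(v-\bar v)\big)(x\cdot v+y\cdot\bar v)+O(\varepsilon\ell). \tag{11}$$

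Choose an orthonormal basis $(e_i)$ with $e_1=e$. Choose orthonormal bases $(n_i)$ and $(\bar n_i)$ within $O(\varepsilon\ell)$ of it, with $n_1=p/s$ and $\bar n_1=\bar p/\bar s$. Write $a=a(z)$ and $\bar a=a(\bar z)$.

For $i\ge2$ take $v_i=a\,n_i$ and $\bar v_i=(a+\ell)\bar n_i$. Then $v_i-\bar v_i=-\ell e_i+O(\varepsilon\ell)$, so the right side of (11) is $\ell+O(\varepsilon\ell)$.

For $i=1$ take $v_1=\sigma n_1$ and $\bar v_1=\bar\sigma\bar n_1$, where
$$\sigma=a\sqrt{\alpha(z,s)},\qquad\bar\sigma=(a+\ell)\sqrt{\alpha(\bar z,\bar s)} .$$
Then $(v_1-\bar v_1)^\perp=O(\varepsilon\ell)$. The middle term of (11) is $O(\varepsilon|\sigma-\bar\sigma|(\sigma+\bar\sigma)+\varepsilon\ell)$. Since $\alpha$ is smooth, $\sigma^2-\bar\sigma^2=O(\ell)$. So the right side of (11) is $O(\varepsilon\ell)$.

By construction,
$$\sum_i v_i\otimes v_i=a^2M(z,p),\qquad\sum_i\bar v_i\otimes\bar v_i=(a+\ell)^2M(\bar z,\bar p).$$
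Summing (11) over $i$ and using (10), we get
$$(a+\ell)^2F(\bar z,\bar s)-a^2F(z,s)\le(d-1)\ell+O(\varepsilon\ell).$$
By (8), $F=(d-1)/a+(s-1)F_1$ with $F_1$ smooth. We have $s-1=O(\varepsilon)$, $s-\bar s=O(\varepsilon\ell)$ and $z-\bar z=O(\ell)$, so the two $F_1$ terms differ by $O(\varepsilon\ell)$. Dividing by $d-1$ gives
$$\frac{a+\ell}{\bar a}\,(a+\ell-\bar a)\le O(\varepsilon\ell).$$
By (5), there is $\mu\in[0,1)$ with $-a'\le\mu$ on $U(\overline{B_R})$. Hence $a+\ell-\bar a\ge(1-\mu)\ell$. This is a contradiction for small $\varepsilon$. ∎

Letting $y\to x$ in Lemma 6 gives $|\nabla U|\le1-\varepsilon R^2/2$ a.e. in $B_{R/2}$. Theorem 1 now follows from (R). ∎

## 4. A consequence of admissibility

Admissibility is used only through the following lemma.

**Lemma 7.** *Let $\chi$ be admissible. Suppose that $\varphi\in C^2$ touches $\chi$ from below at $x_0$, and that $(\varphi,\nabla\varphi)(x_0)$ is a state with $L<1$. Then*
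$$\operatorname{tr}\big(G(\varphi,\nabla\varphi)(D^2\varphi+I)\big)\le0\quad\text{at }x_0.$$
*Consequently, $\mathcal F\le0$ at the contact point for every $C^2$ function that touches $U$ from below with gradient of norm less than $1$.*

*Proof.* The second assertion follows from the first, because $t\mapsto z$ is an increasing diffeomorphism and the two operators differ by a positive factor.

*Case (E1).* Let $x_j\to x_0$ be points at which (E1) holds, with $\nabla\chi(x_j)\to u$. In the limit,
$$\varphi(y)\le\chi(y)\le\varphi(x_0)+u\cdot(y-x_0)+o(|y-x_0|),$$
so $u=\nabla\varphi(x_0)$. Thus $\nabla\chi$ has essential limit $\nabla\varphi(x_0)$ at $x_0$. By (R), $\chi$ is smooth near $x_0$. The claim follows from (2), $G>0$ and $D^2\chi(x_0)\ge D^2\varphi(x_0)$.

*Case (E2).* We use the contact-set argument of Aleksandrov and Jensen. We may assume that $f=\chi-\varphi$ has a strict minimum at $x_0$, and that $\Delta f\le C$ nearby with $C>0$.

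Fix a small ball $D$ about $x_0$, and then a small $\delta>0$. Let $\Gamma$ be the set of points at which $f(y)-k\cdot y$ attains its minimum over $\overline D$, for some $|k|\le\delta$. Define $\Gamma_j$ in the same way for mollifications $f_j$ of $f$. For small $\delta$ and large $j$, these are compact subsets of $D$.

On $\Gamma_j$ we have $0\le D^2f_j\le CI$, and $\nabla f_j(\Gamma_j)\supset B_\delta$. The area formula gives $|\Gamma_j|\ge C^{-d}|B_\delta|$. Since $\limsup_j\Gamma_j\subset\Gamma$, we get $|\Gamma|>0$.

By [ABC, Theorem 3.4], the convolution of a finite measure with a kernel that is homogeneous of degree $1-d$ and $C^2$ off the origin is differentiable in the $L^1$ sense almost everywhere. Since $\Delta\chi$ is locally a measure, $\nabla\chi$ is locally such a convolution plus a smooth field. So we can choose $x\in\Gamma$ at which $\chi$ is differentiable and, for some symmetric matrix $X$,
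$$\lambda^{-1}\big(\nabla\chi(x+\lambda y)-\nabla\chi(x)\big)\to Xy\quad\text{in }L^1(B_1)\text{ as }\lambda\downarrow0 .$$
We have $|\nabla f(x)|\le\delta$. Hence $(\chi,\nabla\chi)(x)$ is a state with $L<1$, if $D$ and $\delta$ are small.

The flux is smooth, and Lipschitz on compact sets of states. Its rescaled increments at $x$ therefore converge in $L^1(B_1)$ to the linear field given by the chain rule. Passing to the limit in (1) gives $\operatorname{tr}(G(X+I))=0$ at $x$.

Integrating the gradient expansion along rays gives
$$\lambda^{-2}\big(f(x+\lambda y)-f(x)-\lambda\nabla f(x)\cdot y\big)\to\tfrac12\big(X-D^2\varphi(x)\big)y\cdot y\quad\text{in }L^1(B_1).$$
The left side is nonnegative because $x\in\Gamma$. Thus $X\ge D^2\varphi(x)$, and
$$\operatorname{tr}\big(G(\chi(x),\nabla\chi(x))\,(D^2\varphi(x)+I)\big)\le0 .$$
Now let $D$ shrink to $x_0$ and $\delta\to0$. ∎

## 5. Proof of Theorem 2

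The last assertion follows from the first. If $\Sigma$ is compact, choosing $N\supset\Sigma$ gives $\Sigma=\emptyset$, and Theorem 1 applies.

Suppose, then, that
$$t_0:=\min_{\Sigma\cap\overline N}\chi<\min_{\Sigma\cap\partial N}\chi .$$
The set $K=\Sigma\cap\overline N\cap\{\chi=t_0\}$ is a nonempty compact subset of $N$.

Section 2.2 gives $t_0<\sup J$. By (M), some point of $\partial N$ has $\chi\le t_0$. If $t_0\le\inf J$, that point would belong to $\Sigma$, which is impossible. So $t_0\in J$, and we normalise $z(t_0)=0$.

Put $N_j=\{x:\operatorname{dist}(x,K)<j\delta\}$. Fix $\delta>0$ so that $\overline{N_3}\subset N$ and $\chi(\overline{N_3})\subset J$. Then $U\ge0$ on $\Sigma\cap\overline{N_3}$, with equality exactly on $K$. Off $\Sigma$, Theorem 1 shows that $U$ is smooth and $|\nabla U|<1$.

Let $\tau>0$ be small enough that $6\tau<\delta$, that $6\tau<a(U)$ on $\overline{N_3}$, and that
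$$\Sigma\cap\overline{N_3}\cap\{U\le2\tau\}\subset N_{1/2}.$$
The constants $C$ and $c_0$ below do not depend on $\tau$.

### Step 1. The Lipschitz envelope

For $x\in N_2$ define
$$V(x)=\min_{|h|\le\delta}\big(U(x-h)+|h|\big),\qquad O=\{x\in N_2:V(x)<2\tau\}.$$
The function $V$ is locally Lipschitz, $V\le U$, and $O$ is open.

Let $x\in O$, and suppose that $h\ne0$ is a minimiser. Then $y=x-h\in\Sigma$, since otherwise $|\nabla U(y)|<1$ and shortening $h$ would lower the value. Hence $0\le U(y)=V(x)-|h|$. It follows that $y\in N_{1/2}$ and
$$0<|h|\le V(x)<2\tau,\qquad x\in N_1. \tag{12}$$

In particular, every minimiser $h$ at a point $x\in O$ has $|h|<2\tau$. With $y=x-h$, the function $U(y)+|\cdot-y|$ therefore touches $V$ from above at $x$. So $|\nabla V|\le1$ a.e. in $O$. Moreover, $\nabla V(x)=h/|h|$ if $V$ is differentiable at $x$ and $h\ne0$.

### Step 2. The envelope is a supersolution

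We claim that, for every Lipschitz $\zeta\ge0$ with compact support in $O$,
$$\int A(V,\nabla V)\cdot\nabla\zeta\ \ge\ \int S(V,\nabla V)\,\zeta\ \ge\ 0. \tag{13}$$
The second inequality holds because $|\nabla V|\le1$. For the first we use inf-convolution, as in the passage from viscosity to weak supersolutions in [JJ].

Fix an open set $O'$ with $\operatorname{supp}\zeta\subset O'\Subset O$. Put
$$k_\varepsilon(h)=\sqrt{|h|^2+\varepsilon^2},\qquad V_\varepsilon(x)=\min_{|h|\le\delta}\big(U(x-h)+k_\varepsilon(h)\big).$$
Then $V\le V_\varepsilon\le V+\varepsilon$, and limits of minimisers as $\varepsilon\to0$ are minimisers for $V$. By compactness, for small $\varepsilon$ every minimiser at a point of $\overline{O'}$ has $k_\varepsilon(h)<3\tau$. Since $D^2k_\varepsilon\le I/k_\varepsilon$, the function $V_\varepsilon$ is locally semiconcave in $O'$, with $D^2V_\varepsilon\le I/\varepsilon$ and $|\nabla V_\varepsilon|<1$. By Aleksandrov's theorem it is twice differentiable a.e.

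*A pointwise inequality.* Let $x$ be a point of twice differentiability, with minimiser $h$. Write
$$y=x-h,\qquad\ell=k_\varepsilon(h),\qquad z=V_\varepsilon(x),\qquad\bar z=U(y)=z-\ell,$$
$$p=\nabla V_\varepsilon(x)=h/\ell,\qquad s=|p|<1,\qquad X=D^2V_\varepsilon(x).$$
Let $\theta=1-\ell/a(\bar z)\ge\frac12$. Let $\Theta$ be the symmetric matrix with eigenvalue $\theta$ on $p^\perp$ and eigenvalue $\theta\sqrt{\alpha(z,s)/\alpha(\bar z,s)}$ along $p$. If $p=0$, take $\Theta=\theta I$. Then
$$\Theta M(\bar z,p)\Theta=\theta^2M(z,p).$$
By (7), $|I-\Theta|\le C\ell$ and $\alpha(\bar z,s)\le C(1-s)$.

For small $v$, the definition of $V_\varepsilon$ gives
$$U(y+v)\ge V_\varepsilon(x+\Theta v)-k_\varepsilon\big(h-(I-\Theta)v\big),$$
with equality at $v=0$. Hence $\big(p,\ \Theta X\Theta-(I-\Theta)^2/\ell\big)$ is a second-order subjet of $U$ at $y$. Lemma 7 yields
$$\mathcal F(z,p,X)\le F(z,s)+\theta^{-2}\Big[\frac{(d-1)\ell}{a(z-\ell)^2}+C\ell(1-s)-F(z-\ell,s)\Big]. \tag{14}$$
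The right side is bounded and continuous in $(z,s,\ell)$. It vanishes when $\ell=0$. When $s=1$ it equals
$$(d-1)\Big(\frac1{a(z)}-\frac1{a(z-\ell)-\ell}\Big),$$
which is nonpositive because $0<a(z-\ell)-\ell\le a(z)$ by (5).

*The limit $\varepsilon\to0$.* Fix a sequence $\varepsilon\to0$. Let $x\in O'$ be a point where $V$ is differentiable and every $V_\varepsilon$ is twice differentiable. Put $p_0=\nabla V(x)$. Consider any subsequence along which the minimisers $h_\varepsilon$ converge to some $h$ and the gradients $p_\varepsilon=h_\varepsilon/\ell_\varepsilon$ converge to some $p$.

If $h\ne0$, then $p=h/|h|=p_0$ by Step 1, and $|p|=1$.

If $h=0$, then $\ell_\varepsilon\to0$. For fixed $\xi\in\mathbb R^d$ and small $\varepsilon$,
$$V(x-h_\varepsilon)+\ell_\varepsilon\le V_\varepsilon(x)\le V(x-\varepsilon\xi)+\varepsilon\sqrt{1+|\xi|^2}.$$
The first inequality uses $V\le U$. The second uses that $k_\varepsilon$ is $1$-Lipschitz. Subtract $V(x)$, divide by $\ell_\varepsilon$, and use $\varepsilon/\ell_\varepsilon=\sqrt{1-|p_\varepsilon|^2}$. In the limit,
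$$1-p_0\cdot p\le\sqrt{1-|p|^2}\,\big(\sqrt{1+|\xi|^2}-p_0\cdot\xi\big).$$
The infimum of the last bracket over $\xi$ is $\sqrt{1-|p_0|^2}$. So the unit vectors $(p,\sqrt{1-|p|^2})$ and $(p_0,\sqrt{1-|p_0|^2})$ have inner product at least $1$. Again $p=p_0$.

Thus $\nabla V_\varepsilon\to\nabla V$ a.e. In the two cases above, either $s\to1$ or $\ell\to0$. So (14) shows that the functions $\mathcal F_\varepsilon=\mathcal F(V_\varepsilon,\nabla V_\varepsilon,D^2V_\varepsilon)$ satisfy
$$\mathcal F_\varepsilon\le C,\qquad\limsup_{\varepsilon\to0}\mathcal F_\varepsilon\le0\quad\text{a.e. in }O'.$$

For fixed $\varepsilon$, the mollifications of $V_\varepsilon$ have gradients in the unit ball, where $M\ge0$, and Hessians at most $I/\varepsilon$. They converge a.e. together with their first and second derivatives. Integration by parts and Fatou's lemma therefore give
$$\int\big[-A(V_\varepsilon,\nabla V_\varepsilon)\cdot\nabla\zeta+S(V_\varepsilon,\nabla V_\varepsilon)\zeta\big]\le C\int(\mathcal F_\varepsilon)_+\,\zeta .$$
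Dominated convergence now proves (13).

### Step 3. Comparison

Put
$$Z=U-V\ge0,\qquad f=(\tau-V)_+,\qquad E=\{x\in N_2:\ V<\tau,\ Z>0\}.$$
By (12), $E\subset N_1$ and $0<f<\tau$ on $E$. Almost everywhere on $E$, the vector $e=\nabla V$ has length $1$, so $A(V,e)=e$ and $\nabla f=-e$.

Choose $0\le\eta\in C_c^\infty(N_2)$ with $\eta=1$ on $N_1$. Test (13) and (6) with $\eta f$, and subtract. Since $\nabla U=\nabla V$ a.e. on $\{Z=0\}$, only $E$ contributes:
$$\int_E\big(1-A(U,\nabla U)\cdot e\big)\le\int_Ef\,\big(S(U,\nabla U)-S(V,e)\big).$$
By (8) and Taylor's formula,
$$S(U,\nabla U)-S(V,e)\le-\frac{d+1}{a(V)}\,e\cdot\nabla Z+C\big(|\nabla Z|^2+Z\big).$$
Together with (9), this gives
$$c_0\int_E|\nabla Z|^2+(d+1)\int_E\frac f{a(V)}\,e\cdot\nabla Z\le C\tau\int_E\big(|\nabla Z|^2+Z\big). \tag{15}$$

Next apply (13) with $\zeta=Zf/a(V)$, whose support $\overline E$ is compact in $O$. It gives $\int_Ee\cdot\nabla\zeta\ge0$, that is,
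$$\int_E\frac f{a(V)}\,e\cdot\nabla Z\ge\int_EZ\Big(\frac1{a(V)}+\frac{f\,a'(V)}{a(V)^2}\Big)\ge\int_EZ\Big(\frac1{a(V)}-C\tau\Big).$$
Substituting into (15),
$$\int_E\Big[(c_0-C\tau)|\nabla Z|^2+\Big(\frac{d+1}{a(V)}-C\tau\Big)Z\Big]\le0 .$$

For small $\tau$, this forces the open set $E$ to be empty. Then $U=V$ on $N_2\cap\{U<\tau\}$, which is a neighbourhood of $K$. There $|\nabla U|\le1$ a.e., contradicting $\emptyset\ne K\subset\Sigma$. ∎

## 6. An identity, and the proofs of Theorems 3 and 4

For a $C^3$ solution write $u=\nabla\chi$, $H=D^2\chi+I$ and $T=\operatorname{tr}H$. Put
$$Q=c^2|H|^2+|Hu|^2-2c^2T^2,$$
where $|H|$ is the Frobenius norm.

**Lemma 8.** *For any pressure law, $\nabla w=2u-(\gamma+1)Hu$ and*
$$\operatorname{tr}(GD^2w)=-2\operatorname{tr}G+c^2-c^2\big((\gamma+1)T-1\big)^2-(\gamma+1)Q+\frac{\rho\gamma'}{c^2}\,GHu\cdot Hu. \tag{16}$$
*Moreover, $Q\ge0$ wherever $L\le1$.*

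*Proof.* Bernoulli's law gives $\nabla(\pi(\rho))=-Hu$. Hence
$$\nabla c^2=-(\gamma-1)Hu,\qquad\nabla\gamma=-\frac{\rho\gamma'}{c^2}Hu .$$
Since $\nabla|u|^2=2(H-I)u$, the formula for $\nabla w$ follows. Differentiating again,
$$D^2w=2(H-I)-(\gamma+1)\big[(u\cdot\nabla)H+H^2-H\big]+\frac{\rho\gamma'}{c^2}\,Hu\otimes Hu. \tag{17}$$
Equation (2) says $\operatorname{tr}(GH)=0$, or $Hu\cdot u=c^2T$. Applying $u\cdot\nabla$ to $\operatorname{tr}(GH)=0$ gives
$$\operatorname{tr}\big(G\,(u\cdot\nabla)H\big)=(\gamma-1)c^2T^2+2|Hu|^2-2c^2T .$$
Also $\operatorname{tr}(GH^2)=c^2|H|^2-|Hu|^2$. The sum of these two expressions is $(\gamma+1)c^2T^2-2c^2T+Q$. Taking the trace of (17) against $G$ and completing the square gives (16).

If $|u|\le c$, then $c^2|T|=|Hu\cdot u|\le c|Hu|$. Hence $c^2T^2\le|Hu|^2\le c^2|H|^2$, and $Q\ge0$. ∎

**Proof of Theorem 3.** By Theorem 1, it suffices to show $w\ge0$. Otherwise, for small $\varepsilon>0$, the set $\{w\le-\varepsilon\}$ is a nonempty compact subset of $\Omega$. Let $x_\varepsilon$ minimise $\chi$ on it.

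At $x_\varepsilon$ we have $|u|>c>0$. Therefore $w(x_\varepsilon)=-\varepsilon$, and $w\ge-\varepsilon$ on $\{\chi\le\chi(x_\varepsilon)\}$ near $x_\varepsilon$. The Lagrange conditions give $\lambda\ge0$ with
$$\nabla w=-\lambda u,\qquad D^2w+\lambda D^2\chi\ge0\ \text{ on }u^\perp.$$
The multipliers are bounded. Letting $\varepsilon\to0$ along a subsequence, we obtain the same conditions at a point of $\overline\Omega$ where $w=0$.

At that point $G$ is $c^2$ times the projection onto $u^\perp$. By (2),
$$\operatorname{tr}(GD^2w)\ge-\lambda\operatorname{tr}(GD^2\chi)=\lambda\operatorname{tr}G\ge0.$$
On the other hand, $(\gamma+1)Hu=(2+\lambda)u$. This is impossible if $\gamma=-1$, and otherwise it gives $GHu=0$. Then (16) yields
$$\operatorname{tr}(GD^2w)\le-(2d-3)c^2<0,$$
a contradiction. ∎

**Proof of Theorem 4, except optimality.** By Theorem 1, $\chi$ is smooth, $w>0$ and $G>0$. We have $\operatorname{tr}G=(d-1)c^2+w$. Since $\gamma\ge-1$ and $\gamma'\le0$, (16) gives
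$$\operatorname{tr}\big(GD^2(w+b)\big)\le-2(1-\kappa_d)\operatorname{tr}G+c^2=-\frac{w}{d-1}<0 .$$
So $w+b$ has no local minimum.

Take $b=\kappa_d|x-x_0|^2$ and $R'<R$. The minimum of $w+b$ over $\overline{B_{R'}(x_0)}$ is attained on the boundary, so it is at least $\kappa_dR'^2$. Letting $R'\uparrow R$ proves the estimate on balls. Evaluating at the centre gives (3). ∎

## 7. Sharpness

We first construct local solutions with prescribed derivatives. Let $\gamma\ne-1$ be constant. At the origin, prescribe:

* a state with $c=1$ (after scaling) and $u=qe_1$, where $q>0$;
* a symmetric matrix $H$ with $\operatorname{tr}(GH)=0$;
* a symmetric matrix $W$ such that $\operatorname{tr}(GW)$ equals the right side of (16).

*There is an analytic solution near the origin with these data and with $D^2w(0)=W$.*

Indeed, since $(\gamma+1)q\ne0$, formula (17) determines the derivatives $\chi_{1ij}(0)$ from $W$. By the computation in Lemma 8, the condition on $W$ is equivalent to the $x_1$-derivative of (2) at the origin. Since $G(0)=\operatorname{diag}(1-q^2,1,\dots,1)$, the $x_k$-derivative of (2) can be satisfied for each $k\ge2$ by choosing $\chi_{kkk}(0)$.

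This produces a cubic polynomial that solves (2) to first order at the origin. Apply the Cauchy–Kovalevskaya theorem with its Cauchy data on $\{x_d=0\}$, which is noncharacteristic at the origin. The resulting solution has the same derivatives as the polynomial there, up to order three.

**The barrier constant is optimal.** Let $\gamma>-1$ and $q<1$. Take
$$H=\frac1{\gamma+1}\operatorname{diag}\big(1,-(1-q^2),0,\dots,0\big),\qquad W=-2k_qI,$$
with $k_q$ determined by (16). As $q\uparrow1$, we have $(\gamma+1)T\to1$, $Q\to0$ and $\operatorname{tr}G\to d-1$. Hence $k_q\to\kappa_d$.

Given $\kappa>\kappa_d$, choose $q$ with $k_q<\kappa$, and let $b=\kappa|x|^2-\nabla w(0)\cdot x$. The solution has $L<1$ near the origin, $D^2b=2\kappa I$, and $w+b$ has a strict local minimum at the origin. This completes the proof of Theorem 4. ∎

**The range $\gamma\ge-1$ is optimal for $d\ge3$.** Let $\gamma<-1$ and $q=1$. Take
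$$H=\operatorname{diag}\Big(\frac2{\gamma+1},\lambda,-\lambda,0,\dots,0\Big).$$
Then $w(0)=0$ and $\nabla w(0)=0$. The right side of (16) is $-2(d-1)-2(\gamma+1)\lambda^2$, which is positive for large $\lambda$. So $W$ can be taken positive definite. This gives an analytic solution with $L\le1$ and an isolated interior sonic point.

**Admissibility cannot be dropped from Theorem 2.** Let $\gamma>-1$. For radial functions away from the origin, (6) is an ordinary differential equation that is regular where $|U'|\ne1$. Take a solution with $U'$ slightly greater than $1$ on a short interval $[R_1,R_2]\subset(0,\infty)$. At each endpoint, continue it by the solution with the same value of $U$ and the same flux $m$, but with $0<U'<1$. This is possible because $m(z,\cdot)$ increases from $0$ to its maximum on $[0,1]$.

The result is a weak solution on a spherical shell that is subsonic near the boundary and supersonic for $R_1<|x|<R_2$. The jump at $R_1$ is an expansion shock.
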